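\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\title[Generators of log canonical rings]{On the degrees of generators of log canonical rings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Div}{div}
\newcommand{\Q}{\mathbb Q}
\newcommand{\bM}{\mathbf M}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
Fix the dimension and the denominator of the boundary. The log canonical ring of a projective lc pair with Kodaira dimension two is generated in degrees bounded by a tower of exponentials of height linear in the Iitaka volume, and this is optimal. For klt pairs with arbitrary Kodaira dimension and bounded Iitaka volume, the degrees are bounded by a primitive recursive function of the denominator of the volume.
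\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The following statement was for a long time a central conjecture of minimal model theory.

\begin{thm}\label{fg}
Let $(X,\Delta)$ be a complex projective lc pair with rational boundary. Then
$$
R(X,\Delta)=\bigoplus_{m\geq0}R_m,\qquad R_m=H^0(X,\mathcal O_X(\lfloor m(K_X+\Delta)\rfloor)),
$$
is a finitely generated $\mathbb C$-algebra.
\end{thm}

The klt case follows from \cite{FM} and \cite{BCHM}. When $\kappa(X,K_X+\Delta)=2$, Fujino and Liu \cite{FL} treated plt pair and Liu \cite{Liu} treated lc pairs. The general case is a consequence of the existence of good minimal models, recently obtained by OpenAI \cite{O1}; see also Hu--Ji--Liu \cite{HJL}.

It remains to estimate the least integer $N(X,\Delta)$ such that $R(X,\Delta)$ is generated in degrees at most $N(X,\Delta)$. Cascini and Zhang \cite{CZ} studied effective generation for klt surfaces in terms of the components of the boundary. Liu and Rollenske \cite{LR} bounded $N$ for stable surfaces in terms of the Cartier index. We use the Iitaka volume
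$$
v(X,\Delta)=\limsup_{m\to\infty}\frac{d!\dim R_m}{m^d},\qquad d=\kappa(X,K_X+\Delta)\geq1,
$$
which is a positive rational number. The boundedness theorems of Alexeev \cite{Ale}, Hacon--M\textsuperscript{c}Kernan--Xu \cite{HMX18}, Filipazzi \cite{Fil} and Birkar \cite{Bir} control canonical models of fixed volume, but they give no rate of growth. We prove the following.

Put $\exp^{[0]}(x)=x$ and $\exp^{[k+1]}(x)=2^{\exp^{[k]}(x)}$.

\begin{thm}[Main Theorem]\label{main}
Fix positive integers $n$ and $r$. Let $(X,\Delta)$ be a projective lc pair of dimension $n$ such that $r\Delta$ is integral and $\kappa(X,K_X+\Delta)\geq1$. Let $q$ be the denominator of $v=v(X,\Delta)$.
\begin{itemize}
\item[(1)] If $\kappa(X,K_X+\Delta)=2$, then
$$N(X,\Delta)\leq\exp^{[\lceil Cv\rceil]}(q),$$
where $C$ depends only on $n$ and $r$.
\item[(2)] For every $V>0$ there is a primitive recursive function $F$, depending only on $n$, $r$ and $V$, such that $N(X,\Delta)\leq F(q)$ whenever $(X,\Delta)$ is klt and $v\leq V$. Here the Kodaira dimension is arbitrary.
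\end{itemize}
\end{thm}

The bound in (1) is optimal up to the value of $C$, already for the pairs considered in \cite{FL}.

\begin{thm}\label{lower}
Let $n\geq2$, $k,l\geq1$ and $q=2^l-1$. There is an $n$-dimensional projective plt pair $(X,\Delta)$ with reduced boundary such that
$$
\kappa(X,K_X+\Delta)=2,\qquad v(X,\Delta)=2k-\frac1q,\qquad N(X,\Delta)\geq\exp^{[k-1]}(q).
$$
\end{thm}

Following \cite{Ale} and \cite{HMX13}, we describe the ring by toroidal vanishing conditions on a bounded model. We then impose these conditions one at a time, as in the classical estimate for Egyptian fractions. This requires a bound for the denominators of the intermediate volumes. On surfaces it comes from the Zariski decomposition. In higher dimension it comes from an effective form of special termination (Proposition \ref{effective}).

We do not compute $C$, and we do not estimate the dependence of $F$ on $V$. We obtain no bound for non-klt pairs with Kodaira dimension at least three. The proofs use the recent preprints quoted in Theorem \ref{input}, so they do not give a new proof of Theorem \ref{fg}.

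All varieties are defined over $\mathbb C$. Our terminology is that of \cite{KM}, and that of \cite{BZ} for generalized pairs.

\section{Notation and known results}

The letter $A$ with a subscript denotes a log discrepancy. We often omit pull-backs from the notation. Two $\Q$-divisors \emph{have the same sections} if their sufficiently divisible multiples do.

\begin{thm}\label{input}
The following statements hold.
\begin{itemize}
\item[(a)] {\rm(\cite{O1}, \cite{HJL})} A projective lc pair with pseudo-effective log canonical divisor has a good minimal model. If the pair is $\Q$-factorial and dlt, such a model is reached by a minimal model program with scaling.
\item[(b)] {\rm(\cite{O2})} Let $(G,\Delta_G)$ be a connected projective slc pair with $K_G+\Delta_G\sim_\Q0$ and with coefficients in a fixed finite rational set. Then $a(K_G+\Delta_G)\sim0$ for some $a>0$ depending only on this set and on $\dim G$.
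\item[(c)] {\rm(\cite{O3}, \cite{O4}, \cite{BFMT})} Let $f:X\to Z$ be a contraction from a projective lc pair $(X,\Delta)$ of dimension $n$, with $r\Delta$ integral and $K_X+\Delta\sim_{\Q,f}0$. There are $p_0,p>0$ depending only on $n,r$, and a rational function $\psi$, such that the canonical bundle formula reads
$$K_X+\Delta+\tfrac1{p_0}\Div\psi=f^*(K_Z+B+\bM_Z)$$
with $p\bM$ b-Cartier. Moreover, $\bM$ is b-semi-ample.
\end{itemize}
\end{thm}

\section{On lc-trivial fibrations}

In this section we transfer the problem to the base of the Iitaka fibration.

\begin{prop}\label{base}
There is an integer $I=I(n,r)$ with the following property. For $(X,\Delta)$ as in Theorem \ref{main}, there are a positive integer $b\mid I$ and a projective generalized lc pair $(Z,B+\bM)$, with $D=K_Z+B+\bM_Z$ ample, such that:
\begin{itemize}
\item[(i)] $R(X,\Delta)\simeq\bigoplus_{b\mid m}H^0(Z,\lfloor mD\rfloor)$ as graded rings, so that $\vol D=v$;
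\item[(ii)] $I\bM$ is b-Cartier and b-semi-ample;
\item[(iii)] every coefficient of $B$ is $1$ or $1-I/k$ with $k\in\mathbb Z_{\geq I}$, and $\Supp\{bD\}\subset\Supp B$;
\item[(iv)] $ID$ is Cartier at every closed point which is a generalized lc center.
\end{itemize}
If $(X,\Delta)$ is klt, then $(Z,B+\bM)$ is generalized klt.
\end{prop}

\begin{proof}
Replace $(X,\Delta)$ by a $\Q$-factorial dlt good minimal model, with Iitaka fibration $f:X\to Z$. Let $b$ be the least positive integer such that $b(K_X+\Delta)$ is principal on the generic fiber. Then $b\mid p_0$, and $R_m=0$ unless $b\mid m$. Write $K_X+\Delta+\frac1b\Div\psi=f^*D$. This gives (i). Theorem \ref{input} (c) gives an even $I_0=I_0(n,r)$, divisible by $r$ and $p_0$, such that $I_0\bM$ is b-Cartier.

Let $P$ be a prime divisor on $Z$, with coefficient $1-t$ in $B$. Let $\mu$ be the multiplicity of a component of $f^*P$ dominating $P$. Since $t$ is the lc threshold, $0\leq\mu t\leq1$. Since $I_0f^*D$ and $I_0\bM_Z$ are integral, $I_0\mu t\in\mathbb Z$. Hence $t$ has the required form if $I_0!$ divides $I$. If $t=1$, then $\mu=1$ and the component does not occur in $\Delta$, so $bD$ is integral at $P$. This proves (iii).

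Let $z$ be as in (iv). After a dlt blow-up, the union $G$ of the lc centers of $(X,\Delta)$ mapped to $z$ is a nonzero divisor. Adjunction gives an slc pair with $K_G+\Delta_G\sim_\Q0$. Its coefficients lie in a finite set depending only on $n,r$, by the global ACC \cite[Theorem 1.5]{HMX14}. Thus $a(K_G+\Delta_G)$ has a generator $\theta$ for some multiple $a=a(n,r)$ of $I_0$.

Let $l$ be the Cartier index of $I_0D$ at $z$. Shrink $Z$ so that $lI_0D=\Div\varphi$, and normalize $Z$ and $X$ in $\varphi^{1/l}$. The cover $\widetilde Z$ has a single point $\tilde z$ over $z$. The cover $\nu:\widetilde X\to X$ is \'etale in codimension one, so the crepant pair on $\widetilde X$ is dlt. The divisor $\widetilde G=\nu^{-1}(G)$ is the union of its lc centers over $\tilde z$. Hence it is connected (\cite[Theorem 4.40]{Kol13}; compare \cite[Lemma 4.1]{FL}).

Take an $I_0$-canonical form $\omega$ with $\Div\omega+I_0\Delta=I_0f^*D$. Then $\omega/\varphi^{1/l}$ is a nowhere vanishing logarithmic form on $\widetilde X$, and the Galois group acts on it by a character $\chi$ of order $l$. Divide the $(a/I_0)$-th power of its residue by $\nu^*\theta$. The quotient is a nonzero constant on each component of $\widetilde G$. The constants agree on intersecting components, because $\nu$ is \'etale at the generic points of the strata. So the quotient is invariant and $\chi^{a/I_0}=1$. Therefore $aD$ is Cartier at $z$. We take $I=a\cdot I_0!$.
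\end{proof}

\section{Toroidal conditions}

Let $(Y,\Sigma)$ be a projective log smooth pair of dimension $d$ with $\Sigma=\sum\Sigma_i$ reduced. Let $M$ be a nef $\Q$-divisor and put $L=K_Y+\Sigma+M$. A prime divisor $E$ over $Y$ is \emph{toroidal} if $A_{Y,\Sigma}(E)=0$. Otherwise $A_{Y,\Sigma}(E)\geq1$.

A \emph{condition} is a pair $(E,a)$ with $E$ toroidal and $a\in(0,1]\cap\Q$. A section $s$ of $mL$ \emph{satisfies} it if $\ord_Es\geq ma$. Its \emph{vector} is $(\ord_E\Sigma_i/a)_i$, and its \emph{size} is $\ord_E\Sigma/a$. One condition \emph{dominates} another if they have the same center and its vector is coordinatewise at least as large. It then follows from the other one, since toroidal valuations are monomial.

Let $T$ be a finite set of conditions. Choose a smooth toroidal blow-up $Y_T\to Y$ on which all its divisors appear, and put
$$L_T=L-\sum_{(E,a)\in T}aE=K_{Y_T}+B_T+M,\qquad v(T)=\vol L_T.$$
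If $E$ occurs more than once, we use only the largest $a$. The sections of $L_T$ are the sections of $L$ which satisfy $T$.

\begin{lem}\label{same}
Let $(Z,B+\bM)$ be a projective generalized lc pair birational to $Y$, such that $\bM$ descends to $M$. Assume $A_Z(E)\geq1$ for every prime divisor $E\subset Y$ outside $\Sigma$. Let $T_Z$ consist of the conditions $(E,A_Z(E))$, where $E\subset Z$ is toroidal and $A_Z(E)>0$. Then $D=K_Z+B+\bM_Z$ and $L_{T_Z}$ have the same sections. Moreover, the trace of $D$ on $Y_T$ is at most $L_T$ for every $T\subset T_Z$.
\end{lem}

\begin{proof}
The last assertion follows by comparing log discrepancies on $Y_T$. It gives one inclusion of sections. Conversely, a section of $L$ is automatically a regular section of $D$ along a non-toroidal divisor $E\subset Z$, because $A_{Y,\Sigma}(E)\geq1\geq A_Z(E)$. Regularity along the toroidal divisors of $Z$ is exactly $T_Z$.
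\end{proof}

Now let $(Z,B+\bM)$ be as in Proposition \ref{base}. We call $(Y,\Sigma)$ \emph{adapted} if $Y$ is birational to $Z$, $\bM$ descends to $Y$, and $\Sigma$ contains the transform of $B$ and all divisors exceptional over $Z$. In this case choose a minimal subset $T\subset T_Z$ with $v(T)=v$. By \cite[Theorem A]{FKL}, $L_T$ and $D$ have the same sections. Order $T$ by sizes $h_1\leq h_2\leq\cdots$, and let $T_j$ consist of the first $j$ conditions.

\begin{lem}\label{greedy}
The vectors of $T$ have coordinates in $\frac1I\mathbb Z$, and no member of $T$ dominates another. Let $H$ be nef on $Y$, with $H-\Sigma$ and $H-L$ pseudo-effective. If $j<\#T$ and $e\,v(T_j)\in\mathbb Z$ for a positive integer $e$, then
$$h_{j+1}\leq d\,q\,e\,H^d.$$
\end{lem}

\begin{proof}
The first assertions follow from Proposition \ref{base} (iii) and the minimality of $T$. Minimality also gives $v(T_j)-v\geq1/(qe)$. Every section of $L_{T_j}-\Sigma/h_{j+1}$ satisfies all of $T$. Siu's inequality, applied to Fujita approximations of $L_{T_j}$, therefore gives
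$$v\geq\vol(L_{T_j}-H/h_{j+1})\geq v(T_j)-dH^d/h_{j+1}.\qedhere$$
\end{proof}

\section{Adapted models of surfaces}

In this section $\dim Z=2$, and $C$ denotes various constants depending only on $I$. The height of the tower comes from the linear estimate in the following lemma.

\begin{lem}\label{model}
We have $v\geq1/C$. There is an adapted $(Y,\Sigma)$ such that $\Sigma$ has at most $Cv$ components and nodes, and all intersection numbers among $K_Y$, $M$ and the $\Sigma_i$ have absolute value at most $Cv$. In Lemma \ref{greedy} one can take $H^2\leq Cv^3$.
\end{lem}

\begin{proof}
Take a sufficiently high log resolution $U\to Z$. Let $M=\bM_U$, and let $\Sigma_U$ be the reduced sum of the exceptional divisor and the transform of $B$. By \cite[Theorem 1.3]{BZ}, there is a multiple $m_0=m_0(I)$ of $2I$ such that $|\lfloor mD\rfloor|$ is birational for $m_0\mid m$. Its free moving part $H_m$ satisfies
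$$\max\{1,h^0(\lfloor mD\rfloor)-2\}\leq H_m^2\leq m^2v.$$
In particular $v\geq m_0^{-2}$.

\smallskip
\emph{Step 1.} Let $G$ be an integral divisor on $U$ whose push-forward is, up to linear equivalence, at most $K_Z+\lceil B\rceil+\epsilon I\bM_Z+tD$. Here $\epsilon\in\{0,1\}$ and $m_0\mid t$. We claim that
\begin{equation}\label{absorb}
h^0(G)\leq h^0(\lfloor(t+m_0+3m_0^2)D\rfloor).
\end{equation}
By vanishing and Riemann--Roch, $K_U+N+3H_{m_0}$ has a section for every nef Cartier divisor $N$. Hence so does $(m_0-1)K_U+(m_0-\epsilon I)M+3m_0H_{m_0}$. Add this divisor to $G$ and use $\lceil B\rceil\leq m_0B$.

\smallskip
\emph{Step 2.} The Seshadri constant of $D$ at a general point is at least $1/m_0$. By K\"uchle's inequality \cite{Kuc}, its Seshadri constant at $s\geq2$ very general points is at least
$$\min\{1/m_0,\ \sqrt v/2,\ \sqrt{v(s-1)}/s\}.$$
For $s=\lceil v\rceil+1$ this is at least $1/C$. By Kawamata--Viehweg vanishing, $K_U+\lceil tD\rceil$ separates these points for some multiple $t\leq C$ of $m_0$. By \eqref{absorb}, there is $m_1\leq C$ such that $J=H_{m_1}$ satisfies $v/2\leq J^2\leq Cv$.

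Let $\Sigma^+$ be the sum of the components of $\Sigma_U$ with positive $J$-degree. The divisors $G_t=K_U+\Sigma^++IM+tJ$ have no higher cohomology for $t\geq1$. Hence
$$J\cdot\left(\tfrac12K_U+\Sigma^++IM+\tfrac32J\right)=\chi(G_2)-\chi(G_1)\leq h^0(G_2)\leq Cv$$
by \eqref{absorb}. Since $J\cdot(K_U+J)\geq-2$, the numbers $|J\cdot K_U|$, $J\cdot\Sigma_U$ and $J\cdot M$ are at most $Cv$. Also $p_g(U)\leq Cv$ by \eqref{absorb}.

\smallskip
\emph{Step 3.} Contract $(-1)$-curves orthogonal to $J+IM$ as long as possible, and call the result $Y_0$. Both $J$ and $M$ descend to $Y_0$. By the cone theorem, $K_{Y_0}+3(J+IM)$ is nef. By the Hodge index theorem,
\begin{equation}\label{norm}
\|x\|^2=2(J\cdot x)^2/J^2-x^2
\end{equation}
defines a norm with $|x\cdot y|\leq\|x\|\|y\|$. A nef class of $J$-degree at most $Cv$ has $\|x\|^2\leq Cv$. Thus $\|M\|^2$ and $\|K_{Y_0}\|^2$ are at most $Cv$. Noether's formula gives $\rho(Y_0)\leq10+12p_g-K_{Y_0}^2\leq Cv$.

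The push-forward $\Sigma_0$ of $\Sigma_U$ has at most $J\cdot\Sigma_0+\rho(Y_0)\leq Cv$ components. Moreover
$$(K_{Y_0}+\Sigma_0)\cdot\Sigma_0=(\Sigma_0+\tfrac12K_{Y_0})^2-\tfrac14K_{Y_0}^2\leq Cv.$$
Therefore $h^1(\mathcal O_{\Sigma_0})\leq Cv$.

Blowing up a point of multiplicity $\mu$ and taking the reduced total transform lowers $h^1(\mathcal O)$ by $(\mu-1)(\mu-2)/2$. A double point which is not a node produces a triple point after at most two blow-ups. So $Cv$ blow-ups make the curve nodal. The number of nodes is then at most $h^1(\mathcal O)$ plus the number of components. After blowing up the nodes of the individual components, we obtain $(Y,\Sigma)$.

We still have $\|K_Y\|^2\leq Cv$. By adjunction, $\|\Sigma_i\|^2\leq Cv+2+\|K_Y\|\|\Sigma_i\|$, so $\|\Sigma_i\|^2\leq Cv$. Finally, take for $H$ a rational multiple of $J$ whose norm is slightly larger than $2\max\{\|\Sigma\|,\|L\|\}$.
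\end{proof}

\section{Preliminary lemmas on complexity}

In this section and the next, the dimension and some other data are fixed, and $h$ is an integer parameter. A number is \emph{moderate} if it is bounded by a primitive recursive function of $h$ depending only on the fixed data.

A collection of projective varieties, rational maps and $\Q$-divisors is \emph{moderate} if the following are moderate: the number of objects; the embedding dimensions; the degrees of equations of the varieties, graphs and supports; the heights of the coefficients; and the indices of the $\Q$-Cartier divisors. The standard constructions preserve moderation. These are images, inverse images, irreducible components, normalization, blowing up, complete linear systems and graded modules of sections, by effective elimination theory (see \cite{Sei}), and log resolution, by \cite{BGMW}.

Let $X$ be smooth of dimension $d$, let $H$ be very ample, and let $B$ have simple normal crossing support. Suppose that the coefficients of $B$ are at most $1-\epsilon$ at the generic point of the center of $E$, where $0<\epsilon\leq1$. The multiplicity bound for lc thresholds gives
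\begin{equation}\label{alpha}
A_{X,B}(E)\geq\frac{\epsilon}{\Gamma\cdot H^{d-1}}\ord_E\Gamma
\end{equation}
for every nonzero effective $\Q$-divisor $\Gamma$. We combine this with an argument of Han--Qi--Zhuang \cite{HQZ}.

\begin{lem}\label{index}
Let $(X,B)$ be a projective pair of dimension $d$ which is klt at a closed point $x$, and let $D$ be big. Assume that $A_{X,B}(E)\geq\lambda\ord_E\Gamma$ for all effective $\Gamma\sim_\Q D$ and all $E$ with center $x$. Then every $\Q$-Cartier Weil divisor has index at most $d^d/(\lambda^d\vol D)$ at $x$.
\end{lem}

\begin{proof}
Counting sections gives $\sup_\Gamma(\ord_E\Gamma)^d\geq\vol D/\vol(\ord_E)$. So the normalized volume at $x$ is at least $\lambda^d\vol D$. By \cite[Corollary 1.4]{XZ}, the index is at most $d^d$ divided by the normalized volume.
\end{proof}

We use the negativity lemma in the following form.

\begin{lem}\label{neg}
Let $f:X'\to X$ be a contraction of projective varieties with $X'$ smooth. Let $E_j$ be prime divisors whose images have codimension at least two. Let $c_j$ be a component of a general complete intersection curve in a general fiber of $E_j\to f(E_j)$. Then every nonzero effective combination of the $E_j$ is negative on some $c_j$.
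\end{lem}

\begin{proof}
Let $w$ be the dimension of the image of the combination. Cut by $w$ general hyperplanes of $X$, and then by general hyperplanes of $X'$, down to a surface. The combination restricts to a nonzero divisor contracted by a generically finite morphism. Its self-intersection is therefore negative.
\end{proof}

Let $L$ be a $\Q$-divisor on a smooth projective variety $X$. Let $\mathcal C$ be a finite set of curves, each a general member of a family covering $X$ or a prime divisor. A \emph{solution} is an effective $\mathbb R$-divisor $x$ with $(L-x)\cdot c\geq0$ for all $c\in\mathcal C$. Components of $x$ not covered by one of the families can always be discarded.

We call $\mathcal C$ a \emph{certificate} for $L$ if one of the following holds:
\begin{itemize}
\item[($-$)] there is no solution;
\item[($+$)] there is a smallest solution $N$, and $P=L-N$ is nef.
\end{itemize}
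The certificate is moderate if $X$, $L$, $\mathcal C$ and $N$ are moderate.

\begin{lem}\label{robust}
Assume that $L$ has a moderate certificate and that $H$ is moderate. There is $\tau>0$, with $1/\tau$ a moderate integer, such that the following holds for $0\leq s\leq\tau$. In case $(-)$ there is no effective $\Gamma\equiv L+sH$. In case $(+)$ every such $\Gamma$ satisfies $\Gamma\geq(1-s/\tau)N$.
\end{lem}

\begin{proof}
Let $x$ be the part of $\Gamma$ supported on $N$ and on the covered divisors. Then $(L-x)\cdot c\geq-s|H\cdot c|$ for $c\in\mathcal C$. For $s=0$, these inequalities and $x\geq0$ imply a contradiction, or imply $x\geq N$. By Farkas' lemma, each of these consequences is a nonnegative combination of the inequalities. By Cramer's rule, the multipliers can be taken moderate. Use the same multipliers for $s>0$.
\end{proof}

In particular, $L=P+N$ is the Zariski decomposition in case $(+)$. If $L$ is the pull-back of the log canonical divisor of an lc pair, then $P$ is semi-ample by Theorem \ref{input} (a).

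\begin{lem}\label{transfer}
Let $f:X'\to X$ be a moderate contraction of smooth projective varieties, with general fiber $G$. Assume that $L$ has a moderate certificate, and let $L'\equiv f^*L+F$ with $L'$ and $F$ moderate. Assume:
\begin{itemize}
\item[(a)] every prime divisor of $X$ is dominated by a prime divisor whose coefficient in $F$ is at most zero;
\item[(b)] the positive part of $F|_G$ is exceptional for a moderate birational morphism from $G$;
\item[(c)] if $F|_G\geq0$ and $L$ is in case $(+)$, then $F+f^*N\geq0$.
\end{itemize}
Then $L'$ has a moderate certificate.
\end{lem}

\begin{proof}
Let $\Xi\subset X$ be a moderate divisor containing $N$, the covered divisors, and the images of the vertical components of $F$. We use the following curves on $X'$.
\begin{itemize}
\item For each $c\in\mathcal C$, a complete intersection lift of $c$. It covers $X'$, or a prime divisor dominating the divisor covered by $c$.
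\item For each component $E$ of $f^{-1}(\Xi)$ with $\dim f(E)<\dim E$, a complete intersection curve in a general fiber of $E\to f(E)$.
\item If $\dim G>0$, a complete intersection curve in $G$, and the curves of Lemma \ref{neg} for the positive part of $F|_G$.
\end{itemize}
Suppose that $x$ is a solution for $L'$. We may assume that it is supported on $f^{-1}(\Xi)\cup\Supp F$. Then $u=x-F$ is nonpositive on all curves of the last two kinds.

By (b) and Lemma \ref{neg}, $u|_G\geq0$. The complete intersection curve in $G$ then gives $u|_G=0$, so $F|_G\geq0$. Zariski's lemma over the generic points of $\Xi$ gives $u=f^*y+z$, where the image of $z$ has codimension at least two. We have $z\geq0$ by Lemma \ref{neg}, and $y\geq0$ by (a).

Intersecting with the lifts shows that $y$ is a solution for $L$. Thus $L$ is in case $(+)$ and $x\geq F+f^*N$. By (c), $F+f^*N$ is itself a solution, with nef part $f^*P$.
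\end{proof}

\section{An effective minimal model program}

A set $\Lambda\subset(0,1]\cap\Q$ is \emph{thin} if $\Lambda\cap[\epsilon,1]$ is finite for every $\epsilon>0$. Step 5 below is a quantitative version of Shokurov's special termination (see \cite{Fuj07}).

\begin{prop}\label{effective}
Fix $(Y,\Sigma)$, a semi-ample $\Q$-divisor $M$, and a thin set $\Lambda$. Let $T$ be a set of conditions $(E,a)$ with $a\in\Lambda$, whose sizes and denominators are at most $h$. Then the pull-back of $L_T$ to some moderate smooth model has a moderate certificate.
\end{prop}

\begin{proof}
We use induction on $d=\dim Y$. The case $d=0$ is trivial. We take $Y_T$ moderate. Fix a general $\Theta\sim_\Q M$ with small coefficients and add its pull-back to $B_T$. Then $L_T\sim_\Q K_{Y_T}+B_T$ with $(Y_T,B_T)$ log smooth. Write $A_T$ for the log discrepancy of this pair.

\smallskip
\emph{Step 1: reduction.} Call a finite set $T_0$ \emph{good} if the proposition holds, with a single bound, for all $T\supset T_0$. In Step 2 we show that $T_0$ is good if $L_{T_0}$ is not big.

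If $L_{T_0}$ is big, choose $h_0$ such that $L_{T_0}-\Sigma/h_0$ is big. Steps 3--6 treat all $T\supset T_0$ in which every condition of size less than $h_0$ dominates a member of $T_0$. Only finitely many conditions have size less than $h_0$. So if $T_0$ is not good, it remains so after adding some condition which dominates no member of $T_0$.

The coordinates of the vectors lie in a locally finite subset of $\mathbb R_{\geq0}$. By Dickson's lemma, such additions cannot continue forever. Hence the empty set is good. From now on $T_0$ is part of the fixed data.

\smallskip
\emph{Step 2: $L_{T_0}$ is not big.} If $L_{T_0}$ is not pseudo-effective, it is negative on a fixed covering curve \cite{BDPP}. We then apply Lemma \ref{transfer} to a resolution of $Y_T\dashrightarrow Y_{T_0}$.

Otherwise fix a good minimal model $X_0$ of $(Y_{T_0},B_{T_0})$, with log discrepancy $A_0$ and Iitaka fibration $X_0\to W_0$. Let $A_W$ be the generalized log discrepancy on $W_0$. Fix an adapted log resolution $(W,\Sigma_W)$ of $W_0$. Its moduli part is semi-ample, and $\dim W<d$.

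Let $E$ be a vertical divisor over $X_0$, and write $\ord_E|_{\mathbb C(W)}=\mu\ord_{E'}$. The number
$$\beta_E=A_0(E)-\mu A_W(E')$$
is nonnegative and has a fixed denominator. Start with the set $T_{W_0}$ of Lemma \ref{same}. For each $(E,a)\in T$ with $E$ vertical and $a>A_0(E)$, add the condition
$$(E',(a-\beta_E)/\mu).$$
Here $E'$ is toroidal because $A_W(E')<1$. The resulting set $T'$ has moderate sizes and denominators, and its coefficients lie in a fixed thin set. By induction, $L_{T'}$ has a moderate certificate.

Take a moderate log resolution mapping to $Y_T$, $X_0$ and $W_{T'}$, and write $L_T\sim_\Q L_{T'}+F$ on it. If $E$ is horizontal, its coefficient in $F$ is $A_0(E)-A_T(E)$. If $E$ dominates a divisor $E'\subset W_{T'}$, the coefficient is
\begin{equation}\label{coef}
\beta_E-A_T(E)+\mu A_{T'}(E'),
\end{equation}
where $A_{T'}$ is the generalized log discrepancy defined by $L_{T'}$.

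We check the hypotheses of Lemma \ref{transfer}. We have $A_0\leq A_T$ on the divisors of $X_0$, which gives (b). For (a) there are three cases.
\begin{itemize}
\item If $E'$ carries an added condition, take the $E$ giving the strongest one. Then \eqref{coef} is zero.
\item Otherwise, if $E'$ is a divisor on $W_0$, take $E$ on $X_0$. Then \eqref{coef} equals $A_0(E)-A_T(E)\leq0$.
\item In the remaining case $A_{T'}(E')=0$. Take $E$ computing the lc threshold, so that $\beta_E=0$.
\end{itemize}
If the horizontal part of $F$ is effective, then the horizontal conditions of $T$ hold automatically. So $L_T$ and $L_{T'}$ have the same sections, which gives (c).

The certificate for $L_{T'}$ may live on a higher model $W'\to W_{T'}$. In that case we make the resolution map to $W'$ and apply Lemma \ref{transfer} twice. Let $F'$ be the largest divisor on $W'$ whose pull-back is at most $F$ over all codimension one points. Its push-forward to $W_{T'}$ is nonpositive. Adding the curves of Lemma \ref{neg} for $W'\to W_{T'}$ turns the certificate of $L_{T'}$ into one of $L_{T'}+F'$. Indeed, a solution $x$ then has $x-F'\geq0$, so $x-F'$ is a solution for $L_{T'}$; and $F'+N\geq0$ when the horizontal part of $F$ is effective. We apply Lemma \ref{transfer} to $L_{T'}+F'$ and $F-F'$. When the horizontal part of $F$ is not effective, the curves in the general fiber already form a certificate of type $(-)$.

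\smallskip
\emph{Step 3: the program.} Let $L_{T_0}$ be big, and let $T$ be as in Step 1. Write $(X,B)=(Y_T,B_T)$ and, in the rest of this proof, $L=K_X+B$. Choose a moderate ample $\Q$-divisor $H\geq0$ with small coefficients such that $(X,B+H)$ is log smooth and $L+H$ is ample. The sections of the fixed big divisor $L_{T_0}-\Sigma/h_0$ are sections of $L$. Hence $\vol L$ is bounded below. By Siu's inequality, $L-\delta H$ is big for some $\delta>0$ with $1/\delta$ moderate.

By \cite{BCHM}, the ample model of $L+tH$, $0<t\leq1$, changes only at a discrete set of \emph{walls}. Let $X_t$ be the ample model for parameters slightly larger than $t$. We keep the letters $B,L,H$ for the transforms. Both $L$ and $H$ are $\Q$-Cartier on $X_t$. At a wall $s$ we have morphisms
$$X_s\longrightarrow\overline X_s\longleftarrow X_s^-$$
for which $-L$ and $L$, respectively, are ample. Log discrepancies do not decrease across the wall. They increase exactly at the centers where the map is not an isomorphism \cite[Lemma 3.38]{KM}. In particular $(X_t,B)$ is dlt.

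We claim that $X_t$ and $X\dashrightarrow X_t$ are moderate in $h$ and $\lceil1/t\rceil$. Write $L+tH\sim_\Q K_X+B'$ with $B'$ log smooth and coefficients at most $1-\epsilon$, where $1/\epsilon$ is moderate. Then \eqref{alpha} and Lemma \ref{index} bound the Cartier indices on $X_t$. At a wall $s$, some contracted curve $c$ has $0<-L\cdot c\leq2d$ and $s=-L\cdot c/H\cdot c$. So the walls above $t/2$ have moderate height. Thus $X_t$ is the ample model for a parameter of moderate height, and the claim follows from \cite{Kol93}.

\smallskip
\emph{Step 4: lc centers.} Let $S$ be an lc center of $(X_t,B)$, where $t=1/u$. Write $L_S=K_S+B_S$ and $H_S=H|_S$. We claim that there is a primitive recursive function $f(h,u)>2u$ such that one of the following holds for all rational $0<s<2/f(h,u)$:
\begin{itemize}
\item $L_S+sH_S$ has no sections;
\item the moving part of $L_S+sH_S$ is $P+sQ$, where $P$ and $Q$ are divisors on a model of $S$ independent of $s$, and $P$ is nef.
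\end{itemize}

The center $S$ is birational to a stratum of $X$. This stratum is generically a toric bundle over a stratum $S_Y$ of $(Y,\Sigma)$. Hence there is a moderate birational map from $S$ to $Y'=S_Y\times(\mathbb P^1)^j$ with $A_{S,B_S}\geq A_{Y',\Sigma'}$. Here $\Sigma'$ consists of the toric boundary and the reduced boundary induced by $\Sigma+\Theta$ on $S_Y$. There are finitely many such $(Y',\Sigma')$.

By the formula for the different, the positive log discrepancies of the prime divisors on $S$ lie in a fixed thin set. So the induction hypothesis applies to the set $T_S$ of Lemma \ref{same}. By Lemma \ref{same}, and Lemma \ref{transfer} used as at the end of Step 2, $L_S$ has a moderate certificate on a log resolution $\widetilde S$.

Apply Lemma \ref{robust}, with $\tau\leq t$. In case $(-)$ we are done. In case $(+)$, put $\gamma=\tau/s-1$. Then $(\tau/s)(L_S+sH_S)$ has the same sections as $L_S+\tau H_S+\gamma P$. Write $K_{\widetilde S}+\widetilde B=L_S+\tau H_S+\widetilde F$, with $(\widetilde S,\widetilde B)$ log smooth and lc, and $\widetilde F\geq0$ exceptional over $S$. We have
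$$L_S+\tau H_S+\gamma P\leq K_{\widetilde S}+\widetilde B+\gamma P\leq(\tau/s)(L_S+sH_S)+\widetilde F,$$
so all three divisors have the same sections.

Let $e$ be the Cartier index of $P$, and put $\gamma_0=2de+1$. By the bound on the lengths of extremal rays, a minimal model program for $K_{\widetilde S}+\widetilde B+\gamma_0P$ is $P$-trivial. So its output is a good minimal model for every $\gamma\geq\gamma_0$. For these $\gamma$ the moving part is $Q_0+(\gamma-\gamma_0)P$ with $Q_0$ fixed. Multiplying by $s/\tau$ proves the claim.

\smallskip
\emph{Step 5: special termination.} We prove the following by induction on $k\leq d-1$.

\smallskip\noindent
$(*)_k$ \emph{For every primitive recursive function $g(h,u)\geq u$ there is a moderate integer $u$ with the following properties. All walls in $[1/g(h,u),1/u]$ are isomorphisms near the lc centers of $X_{1/u}$ of dimension at most $k$, and $L$ is nef on these centers.}
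\smallskip

The case $k=-1$ is empty. Assume $(*)_{k-1}$. Call a wall $s$ \emph{bad} if, for some $k$-dimensional lc center $S$ of $X_s$, one of the following happens: the wall is not an isomorphism at the generic point of $S$; or it increases the log discrepancy of a prime divisor lying on the transform $S^-\subset X_s^-$.

Consider any interval with upper end $1/u$ in which the walls are isomorphisms near the centers of smaller dimension. We bound the number of its bad walls by a primitive recursive function $\beta(h,u)$, independently of the lower end. The number of centers is moderate, which bounds the walls of the first kind.

A divisor responsible for a wall of the second kind has log discrepancy less than one on the center $S\subset X_{1/u}$. Its own center is not contained in the non-klt locus of $(S,B_S)$. A moderate log resolution shows that there are moderately many such divisors, and that the inverses of their log discrepancies are moderate. After such a wall, the log discrepancy has the form $i/(em)$ with $1\leq i\leq e$, where $eB$ is integral. This leaves moderately many values, and the bound follows.

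Put $u_0=u$ and $u_{i+1}=g(h,f(h,u_i))+1$. The function $g'(h,u)=u_{\beta(h,u)+1}$ is primitive recursive. Apply $(*)_{k-1}$ to $g'$. For some $i\leq\beta(h,u)$, the interval $(1/u_{i+1},1/u_i]$ contains no bad wall.

Let $S\subset X_{1/u_i}$ be a $k$-dimensional center. Let $s$ lie in this interval and not be a wall, and let $S_s\subset X_s$ be the transform of $S$. On a common resolution, $(L+sH)|_S-(L+sH)|_{S_s}$ is effective and supported on divisors whose log discrepancies have increased. These divisors are exceptional over $S_s$; otherwise the last wall increasing one of them would be bad. Hence $(L+sH)|_{S_s}$ is the moving part of $L_S+sH_S$.

Varying $s$ slightly and using Step 4, we see that $L|_{S_s}$ pulls back to $P$ whenever $s<2/f(h,u_i)$. So $L|_{S_s}$ is nef, and in this range no log discrepancy over $S$ changes. The walls in this range are therefore isomorphisms near $S_s$. This proves $(*)_k$ with the integer $f(h,u_i)$.

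\smallskip
\emph{Step 6: the last wall.} Apply $(*)_{d-1}$ to a function $g$ to be chosen. Put $t=1/u$ and $t'=1/g(h,u)$. Suppose that there is a wall below $t'$, and let $s$ be the largest one. Then $X_t\dashrightarrow X_s$ is an isomorphism near $\lfloor B\rfloor$, and $L$ is nef on $\lfloor B\rfloor$.

Let $\Gamma\geq0$ be $\Q$-linearly equivalent to $L-\delta H$, or to $L+s'H$ with $s'$ slightly larger than $s$. Let $E$ have center outside $\lfloor B\rfloor$. Applying \eqref{alpha} on a log resolution of $X_t$ gives
$$A_{X_s,B}(E)\geq A_{X_t,B}(E)\geq\lambda\ord_E\Gamma_{X_t}\geq\lambda\ord_E\Gamma_{X_s},$$
where $1/\lambda$ is moderate in $h$ and $u$, independently of $g$. By Lemma \ref{index}, the same is true of the Cartier index $e$ of $L$ on $X_s$.

Now take $\Gamma\sim_\Q L-\delta H$. The pair $(X_s,B+\lambda\Gamma)$ is lc outside $\lfloor B\rfloor$, and $X_s\to\overline X_s$ is finite on $\lfloor B\rfloor$. By the cone theorem \cite[Theorem 1.1]{Fuj11}, some contracted curve $c$ satisfies
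$$2d\geq-(L+\lambda\Gamma)\cdot c\geq\lambda\delta H\cdot c=\lambda\delta\,\frac{-L\cdot c}{s}\geq\frac{\lambda\delta}{es}.$$
This is impossible if we choose $g(h,u)>2de/(\lambda\delta)$.

Thus $L$ is nef on the moderate model $X_{t'/2}$. On a moderate common resolution we have $L_T=P+N$, where $P$ is pulled back from this model and $N\geq0$ is exceptional over it. The curves of Lemma \ref{neg} form the required certificate.
\end{proof}

\section{Proof of the main theorem: Theorem \ref{main}}

We use the pair $(Z,B+\bM)$ of Proposition \ref{base}. For an adapted model, the sets $T_j\subset T$ and the sizes $h_j$ are those of Lemma \ref{greedy}.

\begin{proof}[Proof of Theorem \ref{main} (1)]
Take $(Y,\Sigma)$ from Lemma \ref{model}. Put $u_0=\max\{q,\lceil Cv\rceil\}$ with $C$ large, and $u_j=\max\{u_0,h_j\}$.

\smallskip
\emph{Step 1.} Let $W_j\to Y$ be the toroidal blow-up which extracts exactly the exceptional divisors occurring in $T_j$. We regard $L_{T_j}$ as a divisor on this $\Q$-factorial surface. Its toroidal boundary has at most $k=u_0+j$ components.

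The weights of the extracted divisors are at most $u_j$, and $W_j$ has at most $2j$ singular points, each of order at most $u_j^2$. So there is $e'\leq u_j^{Ck}$ such that $e'L_{T_j}$ and $e'$ times every Weil divisor are Cartier. The intersection numbers among $L_{T_j}$ and the boundary components have absolute value at most $u_j^C$.

The trace of $D$ on $W_j$ is nef \cite[Lemma 2.1]{FL}. It differs from $L_{T_j}$ by an effective divisor supported on the boundary. Hence the negative part of the Zariski decomposition of $L_{T_j}$ is supported on the boundary. By Cramer's rule, the positive part has Cartier index $e_j\leq u_j^{Ck^2}$. Lemma \ref{greedy} now gives $u_{j+1}\leq u_j^{C(u_0+j)^2}$, and therefore
\begin{equation}\label{growth}
u_j\leq\exp^{[3]}(u_0+j).
\end{equation}

\emph{Step 2.} An antichain in $\mathbb Z_{>0}^2$ containing $(x,y)$ has fewer than $x+y$ elements. So a center which occurs in $T_j$ carries at most $Ih_j$ members of the whole set $T$. There are at most $Cv$ possible centers. Consequently, either $\#T\leq u_j^3$, or a new center occurs among the first $u_j^3+1$ conditions.

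The second alternative can occur at most $Cv$ times. By \eqref{growth}, $\#T$ and all $u_j$ and $e_j$ are at most $\exp^{[\lceil Cv\rceil]}(q)$. In the rest of this proof, \emph{bounded} refers to a bound of this form.

\smallskip
\emph{Step 3.} On $W=W_{\#T}$ the positive part of $L_T$ is the pull-back of $D$. In particular $W\to Z$ is a morphism. If a point $z\in Z$ is not a generalized lc center, it is a klt, hence rational, singularity. Then $e_{\#T}D$ is Cartier at $z$. By Proposition \ref{base} (iv), $eD$ is Cartier everywhere for $e=Ie_{\#T}$.

We use Mumford's intersection numbers on $Z$. The divisor $\bM_Z$ is nef. The cone theorem on the minimal resolution shows that $K_Z+3eD$ is nef. Let $\Gamma$ be supported on $B$, with coefficients in $[-1,1]$. For a curve $c\not\subset\Supp B$ we get
$$-\Gamma\cdot c\leq(I+1)B\cdot c\leq(I+1)(3e+1)D\cdot c.$$
The components of $B$ are boundary components of $W$. So their number and their $D$-degrees are bounded, and their self-intersections on $Z$ are bounded below. The norm \eqref{norm}, with $D$ in place of $J$, then bounds $|\Gamma\cdot c|$ for $c\subset\Supp B$. For these curves $D\cdot c\geq1/e$.

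It follows that there is a bounded $m_2$ such that
$$\lfloor mD\rfloor-K_Z=(m-1)D+\bM_Z+(B-\{mD\})$$
is nef and big whenever $m\geq m_2$ and $b\mid m$. For such $m$, Sakai's vanishing theorem \cite{Sak} gives $H^i(Z,\lfloor mD\rfloor)=0$ for $i>0$.

The surface pair $(Z,B)$ is numerically lc, hence lc \cite[Section 4.1]{KM}, and $2eD-(K_Z+B)$ is ample. By \cite{Fuj09}, $|m_3D|$ is free for some multiple $m_3\leq Ce$ of $e$. Castelnuovo--Mumford regularity gives $R_{m+m_3}=R_mR_{m_3}$ for $m\geq m_2+2m_3$. Hence $N(X,\Delta)\leq m_2+3m_3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} (2)]
Here moderation is taken with respect to $q$, with $n,r,V$ fixed. By Birkar's descent theorem \cite[Theorem 1.5]{Bir}, we can choose the adapted pair $(Y,\Sigma)$ in a bounded family, with $M=\bM_Y$ of bounded degree. Since $IM$ is nef and Cartier, the triples $(Y,\Sigma,\mathcal O_Y(IM))$ are bounded too.

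We arrange these triples in finitely many log smooth families over smooth irreducible bases, such that all strata have irreducible fibers. Conditions on different fibers of a family are then identified. In each family fix one of our triples, say $(Y^*,\Sigma^*,M^*)$. Note that $M^*$ is semi-ample.

For every finite set $T'$ of conditions, $v(T')$ is the same on $Y$ and on $Y^*$. Indeed, after adding a small relatively ample divisor, $M$ is represented by a log smooth boundary over an open set containing both base points. The volume is then constant by \cite[Theorem 1.8]{HMX13}, and we pass to the limit.

Apply Proposition \ref{effective} to $Y^*$ with $\Lambda=\{I/k\mid k\geq I\}$. It bounds the denominator of $v(T_j)=P^d$ by a primitive recursive function of $h_j$. By Lemma \ref{greedy},
$$h_{j+1}\leq\phi(\max\{q,\lceil h_j\rceil\}),\qquad h_0=1,$$
for a fixed primitive recursive function $\phi$. No member of $T$ dominates another. In a fixed dimension, the length of such a controlled sequence of integral vectors is bounded by a primitive recursive function of the initial value. This is the effective form of Dickson's lemma (\cite{McA}, \cite{FFSS}). Therefore $\#T$, all sizes, and $Y_T$ are moderate.

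Let $E$ be a boundary component of $Y_T$, and put $a_E=\min\{1,A_Z(E)\}$. By \cite{FKL}, $a_E$ is the largest $a\leq1$ such that $v(T\cup\{(E,a)\})=v$. So it can be computed on $Y^*$. There it is the minimum of $1$ and the coefficient of $E$ in $(L-L_T)+N$. Hence $a_E$ has moderate denominator. Since $(Z,B+\bM)$ is generalized klt, $a_E>0$, and so $1/a_E$ is moderate.

Take a general $\Theta\sim_\Q M$ with small coefficients. Then $Z$ is the ample model of the log smooth klt pair $(Y_T,\sum(1-a_E)E+\Theta)$. Its volume is at least $1/q$. By \eqref{alpha} and Lemma \ref{index}, the Cartier index of $D$ is moderate. By \cite{Kol93}, $eD$ is very ample for a moderate multiple $e$ of $I$. So $Z$, $B$ and $Y_T\dashrightarrow Z$ are moderate.

Let $0\leq j<e$ with $b\mid j$. On a moderate log resolution of $(Z,B)$, the divisor $\lfloor jD\rfloor$ differs from the nef divisor $jD$ by a moderate divisor, by Proposition \ref{base} (iii). By Kodaira vanishing and regularity, it is linearly equivalent to a difference of very ample divisors of moderate degree. Hence the module $\bigoplus_iR_{j+ie}$ over the homogeneous coordinate ring of $Z$ is generated in moderate degrees. Thus $N(X,\Delta)$ is moderate.
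\end{proof}

\section{Examples: proof of Theorem \ref{lower}}

We begin with a local computation, which plays the role of Sylvester's identity for unit fractions.

\begin{lem}\label{node}
Let $x=2^m$ with $m\geq1$. A node of a simple normal crossing curve on a smooth surface admits a toroidal blow-up whose reduced exceptional divisor $G$ is relatively anti-ample and satisfies
$$-G^2=\frac1{x-1}-\frac1{x^x-1}.$$
\end{lem}

\begin{proof}
Put $\tau_i=x^{2^i}+1$. Define $p_i=(a_i,b_i)$ for $0\leq i\leq m$ by
$$a_i=2^{m-i},\qquad b_0=1,\qquad 2b_{i+1}=b_i+\tau_i.$$
By induction $b_i\equiv1\pmod{a_i}$, so $p_i$ is a primitive integral vector. Subdivide the positive quadrant by these rays.

The divisor $G$ corresponds to the piecewise linear function with value $1$ at each $p_i$ and value $0$ on the axes. We have $2p_{i+1}-p_i=(0,\tau_i)$. So the second coefficients of its successive linear pieces are
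$$y_{-1}=1,\qquad y_i=1/\tau_i\quad(0\leq i<m),\qquad y_m=0.$$
If $E_i$ corresponds to $p_i$, then $-G\cdot E_i=(y_{i-1}-y_i)/a_i>0$. Summing, we get
$$-G^2=\frac1x\left(1+\sum_{i<m}\frac{2^i}{x^{2^i}+1}\right)=\frac1x\left(1+\frac1{x-1}-\frac{2^m}{x^{2^m}-1}\right).$$
The second equality follows from $\frac1{z+1}=\frac1{z-1}-\frac2{z^2-1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
A product with an abelian variety does not change the ring, so we may assume $n=2$. Let $Y$ be a product of two elliptic curves. Let $\Sigma$ consist of one horizontal and $k$ vertical fibers. It has $k$ nodes, and $\Sigma^2=2k$.

Put $x_1=q+1$ and $x_{j+1}=x_j^{x_j}$. For $j<k$, apply Lemma \ref{node} with $x=x_j$ at the $j$-th node. At the last node take the weighted blow-up with weights $(1,e)$, where $e=x_k-1$. Let $\pi:X\to Y$ be the result, $G$ its reduced exceptional divisor, and $\Delta$ the strict transform of $\Sigma$. The pair $(X,\Delta)$ is toroidal and the components of $\Delta$ are disjoint, so it is plt.

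The divisor $K_X+\Delta\sim\pi^*\Sigma-G$ is effective and supported on $\Delta+G$. It is positive on the components of $G$. By adjunction, it is nonnegative on the elliptic curves forming $\Delta$. So it is nef, hence semi-ample, and
$$(K_X+\Delta)^2=2k-\sum_{j<k}\left(\frac1{x_j-1}-\frac1{x_{j+1}-1}\right)-\frac1{x_k-1}=2k-\frac1q.$$

Over the last node there is a point at which $K_X+\Delta$ has Cartier index $e$. For $0<m<e$, every member of $|m(K_X+\Delta)|$ passes through this point. Since $K_X+\Delta$ is semi-ample, the elements of degree less than $e$ cannot generate the ring. Therefore $N(X,\Delta)\geq x_k-1\geq\exp^{[k-1]}(q)$.
\end{proof}

\end{document}
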